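\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\xc}{\operatorname{xc}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\operatorname{wt}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf x}

\title{Cartesian products of typical $0/1$-polytopes and matroids:\\
exponential savings and a direct sum theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extension complexity was recently shown not to be additive under Cartesian products. The question remained open for $0/1$-polytopes and for matroid base polytopes, the class that motivated it. We determine the extension complexity of products of typical members of two such classes, up to a subexponential factor. Let $P_1,\dots,P_t$, $t\le2^n$, be independent uniformly random $0/1$-polytopes in $\R^n$, or base polytopes of independent uniformly random sparse paving matroids on $n$ elements. With high probability, for all multiplicities $k_j$ simultaneously,
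\[
 \xc\bigl(P_1^{k_1}\times\dots\times P_t^{k_t}\bigr)=2^{\pm o(n)}\sum_{j}\bigl(\sqrt{k_j2^n}+k_j\bigr).
\]
Thus one copy of a typical polytope needs $2^{n/2-o(n)}$ inequalities, whereas $2^n$ copies need only $2^{o(n)}$ inequalities each. Independent factors, in contrast, obey an approximate direct sum theorem. The upper bound holds for every sparse paving matroid and for every $0/1$-polytope of notch $o(n)$, and this range of the notch is best possible. The copies share their inequalities through a tree of common lower bounds on their slacks, stored on linear lossless expanders. The lower bound shows that a small formulation of a large product is necessarily sparse.
\end{abstract}

\section{Introduction}

An \emph{extended formulation} of a polytope $P$ is a system of linear equations and inequalities whose solution set projects onto $P$. The least number of inequalities in such a system is the \emph{extension complexity} $\xc(P)$. Concatenating two systems shows that $\xc(P\times Q)\le\xc(P)+\xc(Q)$, and the direct sum problem for linear programs asks how much better a joint formulation can be. For many copies of one polytope, the relevant quantity is the \emph{amortized complexity}
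\[
 \xc^\infty(P)=\lim_{k\to\infty}\frac{\xc(P^k)}k=\inf_{k\ge1}\frac{\xc(P^k)}k .
\]

Grande, Padrol and Sanyal \cite{gps} conjectured that nothing can be saved. They had matroids in mind, because the base polytope of a direct sum is the product of the base polytopes. Tiwary, Weltge and Zenklusen \cite{twz} confirmed the conjecture when a factor is a pyramid. It was refuted in November 2026, first in a manuscript released by Shitov \cite{shitov} and then independently by Liu \cite{liu}. Liu proved that the saving for a square is unbounded, that two different factors can save a fixed positive fraction of their cost, and that $\xc^\infty(P)\le\frac{79}{80}\xc(P)$ for a certain polytope $P$. Among the questions in \cite{liu} are whether additivity holds for $0/1$-polytopes or for matroid base polytopes, and whether squares can save a fixed fraction.

The polytopes in these counterexamples are designed for the purpose. Is a saving an exception, or is it the rule? Our main theorem answers this for $0/1$-polytopes, and it describes products with arbitrary multiplicities. Recall that a matroid of rank $r$ is \emph{sparse paving} if any two of its dependent $r$-element sets have a symmetric difference of size at least four. It is conjectured that almost all matroids are of this kind \cite{mnww}.

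\begin{theorem}\label{thm:main}
Let $\mathcal C_n$ be the class of all $0/1$-polytopes in $\R^n$, or the class of base polytopes of sparse paving matroids on $[n]$. Let $1\le t\le2^n$, and draw $P_1,\dots,P_t$ independently and uniformly from $\mathcal C_n$. With probability tending to one as $n\to\infty$, uniformly in $t$, all integers $k_1,\dots,k_t\ge0$ satisfy
\[
 \frac{S}{Cn^{6}}\ \le\ \xc\bigl(P_1^{k_1}\times\dots\times P_t^{k_t}\bigr)\ \le\ 2^{C(n\log n)^{2/3}}S,
 \qquad S=\sum_{j=1}^t\bigl(\sqrt{k_j2^n}+k_j\bigr),
\]
where $C$ is an absolute constant.
\end{theorem}

Two special cases show the contrast between equal and independent factors. For $t=1$ we obtain
\[
 \xc(P)\ge2^{n/2-o(n)}\qquad\text{and}\qquad\xc^\infty(P)\le2^{o(n)}
\]
for almost every $P$ in either class. The first estimate is the counting bound of Rothvo\ss\ \cite{rothvoss}. The second says that this exponential lower bound disappears under amortization, and it rules out every inequality of the form $\xc^\infty(P)\ge\xc(P)^c/\operatorname{poly}(n)$ with $c>0$, even for matroids. It also yields matroids whose direct sum with themselves costs at most $\sqrt2+o(1)$ times as much as one summand (Corollary~\ref{cor:squares}), which settles the questions from \cite{liu} quoted above. For $k_1=\dots=k_t=1$, on the other hand, the product needs $t\,2^{n/2}/O(n^6)$ inequalities. This is a direct sum theorem: up to a factor $2^{o(n)}$, independent factors cannot share anything. A plain count of formulations would give only about $\sqrt{t2^n}$.

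The upper bound does not need randomness. The \emph{notch} of a $0/1$-polytope is the least $p$ such that every $p$-dimensional face of the cube contains one of its vertices \cite{bfhw}. A random $0/1$-polytope has notch $O(\log n)$.

\begin{theorem}\label{thm:upper}
Let $P\subseteq\R^n$ be a $0/1$-polytope of notch at most $p$, where $1\le p\le n$, and let $\lambda=p\log(en/p)$. Then for every $k\ge1$,
\[
 \xc(P^k)\le2^{O(n^{2/3}\lambda^{1/3})}\bigl(\sqrt{k2^n}+k\bigr).
\]
The same bound, with $p=2$, holds for the base polytope of every sparse paving matroid on $[n]$.
\end{theorem}

In particular $\xc^\infty(P)\le2^{o(n)}$ whenever $p=o(n)$. This fails for every linear bound on the notch (Corollary~\ref{cor:notch}).

We outline the construction. Call a point of $\{0,1\}^n$ a \emph{hole} if it is not a vertex of $P$. When the notch is small, membership in $P$ can be certified by one inequality per hole, and a vertex makes only the inequalities of nearby holes tight. Several copies can share these inequalities if they agree on a nonnegative common lower bound for their slacks. Such a bound has to be exact at every tight position. We build it along a tree whose leaves are the copies. A node above $K$ leaves sees roughly $K$ tight positions, and an interpolation lemma stores its bound in hash tables of roughly that size. Each level of the tree therefore costs roughly $k$ inequalities. Only the root depends on $P$. There we arrange the cube in an array and add up the inequalities in each column, which lowers the cost of the root from $2^n$ to about $\sqrt{k2^n}$.

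The lower bound uses the same tight positions. In a nonnegative factorization of the slack matrix of a product, a generator that is positive in many rows can be used at only a tiny fraction of the vertices. Such generators can be avoided by fixing the other factors at random, much as in the conditional counting of \cite{liu}. What remains is a sparse factorization. The rounding argument of \cite{rothvoss} then turns a formulation of size $N$ for $K$ factors into a description of nearly all of them with about $N^2/K$ bits, instead of $N^2$.

Theorem~\ref{thm:upper} is a counterpart for linear programs of Uhlig's mass production theorem for Boolean circuits \cite{uhlig}, which also has versions for branching programs \cite{potechin} and quantum circuits \cite{kretschmer}. Several ingredients have precedents. Hrube\v s and Talebanfard \cite{ht} use an array to separate any subset of the cube from its complement with $O(2^{n/2})$ inequalities, without describing its convex hull. Small notch is exploited for extended formulations in \cite{fhw}. Our interpolation lemma is a dual, vector-valued form of sparse recovery from expanders \cite{bgiks}. Private cells in expanders are familiar from membership data structures \cite{bmrv} and batch codes \cite{ikos}, and a cascade of shrinking expanders occurs in Spielman's codes \cite{spielman}.

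Section~\ref{sec:interp} proves the interpolation lemma, and Section~\ref{sec:tree} builds the tree. Section~\ref{sec:formulation} completes the proof of Theorem~\ref{thm:upper}. Section~\ref{sec:lower} contains the counting argument, from which Section~\ref{sec:typical} derives Theorem~\ref{thm:main}. Consequences and open questions are collected in Section~\ref{sec:discussion}.

\section{Interpolation on linear expanders}\label{sec:interp}

We first fix notation. Logarithms are binary, implied constants are absolute, and $\avg$ denotes a uniform average. We identify $\{0,1\}^n$ with $\F_2^n$ when we apply linear maps. The Hamming distance is extended to real $x$ by
\[
 \dist(x,v)=\sum_{j:\,v_j=0}x_j+\sum_{j:\,v_j=1}(1-x_j)\qquad(v\in\{0,1\}^n),
\]
which is affine in $x$. For fixed $x$ it is also the restriction of an affine function of $v$.

Throughout Sections~\ref{sec:interp}--\ref{sec:formulation} we fix $n\ge2$ and $1\le p\le n$, and we put
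\begin{equation}\label{eq:parameters}
 \lambda=p\log\frac{en}p,\qquad \Delta=n^{2/3}\lambda^{1/3},\qquad
 \zeta=\sum_{i\le3p}\binom ni,\qquad \eta=\frac1{2n\zeta},\qquad\beta=\frac{\eta}{3\zeta}.
\end{equation}
Let $\eps$ be the largest power of $1/2$ with $9(n+1)\eps\le\beta$. We have $\log n\le\lambda\le2n$, so $\lambda=O(\Delta)$. Moreover $\sum_{i\le jp}\binom ni\le2^{j\lambda}$ for every integer $j\ge1$, because this is standard for $j=1$ and a set of size at most $jp$ is a union of $j$ sets of size at most $p$. Hence $\log\zeta$ and $\log(1/\eps)$ are $O(\lambda)$.

Let $h_1,\dots,h_q\colon\Omega\to\Omega'$ be maps between finite sets. A \emph{cell} is a pair $(\tau,w)\in[q]\times\Omega'$, and the cells of a point $\omega\in\Omega$ are the $q$ pairs $(\tau,h_\tau\omega)$. We call the maps \emph{$K$-expanding} if
\begin{equation}\label{eq:expand}
 \sum_{\tau=1}^q|h_\tau(Y)|\ge(1-\eps)q|Y|\qquad\text{for all }Y\subseteq\Omega\text{ with }|Y|\le K .
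\end{equation}
Below $\eps q$ is an integer. By Hall's theorem, we can then \emph{assign} to every point of such a set $Y$ exactly $(1-\eps)q$ of its cells, so that no cell is assigned twice.

We need expanding maps that are linear. They are provided by the graphs of Guruswami, Umans and Vadhan \cite{guv}; that these graphs can be made linear was observed by Cheraghchi \cite{cheraghchi}.

\begin{lemma}\label{lem:hash}
There are a power of two $q\ge1/\eps$ with $\log q=O(n^{1/3}\lambda^{2/3})$ and a number $1\le X\le2^{O(\Delta)}$ with the following property. For every $1\le K\le2^{2n+1}$ there are $d\le n$ and $K$-expanding $\F_2$-linear maps $h_1,\dots,h_q\colon\F_q^n\to\F_q^d$ with $q^d\le XK$.
\end{lemma}

\begin{proof}
Identify $\F_q^n$ with the polynomials over $\F_q$ of degree less than $n$, and fix an irreducible polynomial $G$ of degree $n$. For positive integers $H,d$ and $\tau\in\F_q$ let
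\[
 h_\tau(f)=\bigl((f^{H^i}\bmod G)(\tau)\bigr)_{0\le i<d}.
\]
By \cite[Theorem~3.3]{guv}, every set $Y$ with $|Y|\le H^d$ satisfies
$\sum_\tau|h_\tau(Y)|\ge\bigl(q-(n-1)(H-1)d\bigr)|Y|$.
If $q$ and $H$ are powers of two, then $f\mapsto f^H$ is additive, so the maps are $\F_2$-linear. We choose
\[
 \alpha=\lceil3n^{1/3}\lambda^{2/3}\rceil,\quad
 \alpha'=\lceil2\log n\rceil+\log(1/\eps),\quad
 H=2^\alpha,\quad q=2^{\alpha+\alpha'},\quad
 d=\max\{1,\lceil(\log K)/\alpha\rceil\}.
\]
Then $H^d\ge K$, and $d\le n$ because $\alpha\ge3$. Also $(n-1)(H-1)d\le n^2H\le\eps q$, which gives~\eqref{eq:expand}. Since $\alpha'=O(\lambda)=O(\alpha)$, the bound on $q$ holds. Finally,
\[
 q^d\le q\cdot q^{(\log K)/\alpha}\le q\,2^{\alpha'(2n+1)/\alpha}K,
\]
and we let $X$ be the factor in front of $K$. Its logarithm is $O(\alpha+\lambda n/\alpha)=O(\Delta)$.
\end{proof}

The entries of our hash tables will be affine functions. For a finite nonempty set $A$, let $\E$ be the space of affine functions on $[0,1]^A$, with the pointwise order and the maximum norm. Real numbers are regarded as constant functions. We write $F[\varphi]$ for the value of $F\in\E$ at $\varphi$, and $e_a$ for the coordinate function with $e_a[\varphi]=\varphi_a$. An element $F=F_0+\sum_aF_ae_a$ is nonnegative if and only if there are numbers $b_a$ with $b_a\ge0$, $b_a\ge-F_a$ and $F_0\ge\sum_ab_a$. Thus \emph{an inequality in $\E$ costs $2|A|+1$ linear inequalities}.

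The next lemma replaces a table by smaller tables whose average dominates it and agrees with it on a prescribed set. The range of the entries grows only slightly, which allows us to iterate.

\begin{lemma}\label{lem:interp}
Let $Z\subseteq\Omega$, and let $h_1,\dots,h_q\colon\Omega\to\Omega'$ be $2|Z|$-expanding. Let $\gamma\ge0$ and $\gamma'=\gamma+9\eps\le1$. For every $f\colon\Omega\to\E$ with $-1-\gamma\le f\le\gamma$ there are $f_1,\dots,f_q\colon\Omega'\to\E$ with $-1-\gamma'\le f_\tau\le\gamma'$ such that
\begin{enumerate}
\item[\textup{(a)}] $\avg_\tau f_\tau(h_\tau\omega)\ge f(\omega)$ for all $\omega\in\Omega$, with equality for $\omega\in Z$;
\item[\textup{(b)}] $\avg_\tau\|f_\tau(h_\tau z)-f(z)\|\le9\eps$ for all $z\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $Y=Z$. As long as some $\omega\notin Y$ has more than $2\eps q$ of its cells among the cells of points of $Y$, add $\omega$ to $Y$. If $Z$ is empty, nothing is added. Otherwise, after $|Z|$ additions we would have $2|Z|$ points with fewer than $q|Z|+(1-2\eps)q|Z|=(1-\eps)q\cdot2|Z|$ cells, contrary to~\eqref{eq:expand}. So the process stops with $|Y|\le2|Z|$, and we assign cells to the points of $Y$ as above.

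For $g\colon Y\to\E$, put $f^g_\tau(w)=g(y)$ if the cell $(\tau,w)$ is assigned to $y$, and $f^g_\tau(w)=\gamma'$ if it is not assigned. Define
\[
 (\Phi g)(y)=f(y)+\avg_\tau\bigl(g(y)-f_\tau^g(h_\tau y)\bigr)\qquad(y\in Y).
\]
Only the $\eps q$ cells of $y$ that are not assigned to $y$ contribute to the average. Hence $\Phi$ is $2\eps$-Lipschitz in the norm $\max_y\|g(y)\|$. On the ball of radius three it satisfies $\|(\Phi g)(y)-f(y)\|\le6\eps$, so it maps this ball into itself. Let $g$ be the fixed point in the ball, and let $f_\tau=f^g_\tau$. Then (a) holds with equality on $Y$. Since $\|g(y)-f(y)\|\le6\eps$, all values of the $f_\tau$ lie between $-1-\gamma'$ and $\gamma'$, an interval of length at most three.

If $\omega\notin Y$, at most $2\eps q$ of its cells are assigned, and all others carry the value $\gamma'$. Therefore $\avg_\tau f_\tau(h_\tau\omega)\ge\gamma'-6\eps\ge f(\omega)$. For (b), the cells assigned to $z$ contribute at most $6\eps$ to the average, and the other cells of $z$ contribute at most $3\eps$.
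\end{proof}

\section{A tree of common lower bounds}\label{sec:tree}

We now construct the part of the formulation that is shared. It forces $2^m$ inequalities on each of $k$ copies, but pays for them only once. Let $L=2^{\lceil\Delta\rceil}$.

\begin{proposition}\label{prop:tree}
Let $k=L^D\le2^n$ for an integer $D\ge0$, and let $\Omega=\F_2^m$ with $m\le n$. There is a family $(h_\pi)_{\pi\in\Pi}$ of linear maps from $\Omega$ to an $\F_2$-vector space $W$, with $|\Pi|,|W|\le2^{O(\Delta)}$, for which the following holds. For any points $\varphi_c\in[0,1]^A$, $c\in\Omega$, there is a linear system with at most $2^m+2^{O(\Delta)}k|A|$ inequalities, whose variables include tables $y_{i,\pi}\colon W\to\E$ for $i\in[k]$ and $\pi\in\Pi$, with these two properties.
\begin{enumerate}
\item[\textup{(a)}] Every solution satisfies $\avg_\pi y_{i,\pi}(h_\pi c)[\varphi_c]\ge0$ for all $i\in[k]$ and $c\in\Omega$.
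\item[\textup{(b)}] Let $f\colon\Omega\to\E$ satisfy $-1\le f\le0$ and $f(c)[\varphi_c]=0$ for all $c$, and let $Z_1,\dots,Z_k\subseteq\Omega$ have at most $\zeta$ elements each. Then there is a solution in which $y_{i,\pi}\le\beta$ for all $i,\pi$, and
\[
 \avg_\pi y_{i,\pi}(h_\pi z)=f(z),\qquad\avg_\pi\|y_{i,\pi}(h_\pi z)-f(z)\|\le\beta\qquad(i\in[k],\ z\in Z_i).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\le j\le D$ we apply Lemma~\ref{lem:hash} with $K_j=2\zeta L^{D-j}\le2^{2n+1}$, and we call the target space $\Omega_{j+1}$, so that $|\Omega_{j+1}|\le XK_j$. We regard $\Omega_0=\Omega$ and all the $\Omega_j$ as $\F_2$-subspaces of $\F_q^n$. By restriction we obtain $K_j$-expanding linear maps $h_{j,\tau}\colon\Omega_j\to\Omega_{j+1}$. For a word $\pi=\tau_0\dots\tau_{j-1}\in[q]^j$, let $h_\pi=h_{j-1,\tau_{j-1}}\cdots h_{0,\tau_0}\colon\Omega_0\to\Omega_j$. We take $\Pi=[q]^{D+1}$ and $W=\Omega_{D+1}$. Then $|W|\le2\zeta X$. Since $D\le n/\Delta=(n/\lambda)^{1/3}$, we also have $\log|\Pi|=(D+1)\log q=O(\Delta)$.

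\paragraph{The system.}
Consider the complete $L$-ary tree of depth $D$ with leaves $1,\dots,k$ and root $o$. A node $u$ of depth $j$ carries variable tables $y_{u,\pi}\colon\Omega_{j+1}\to\E$, one for each $\pi\in[q]^{j+1}$. At the root we impose the $2^m$ scalar inequalities
\begin{equation}\label{eq:root}
 \avg_\tau y_{o,\tau}(h_{0,\tau}c)[\varphi_c]\ge0\qquad(c\in\Omega).
\end{equation}
At a node $u$ of depth $j\ge1$ with parent $u'$ we impose the inequalities in $\E$
\begin{equation}\label{eq:edge}
 \avg_\tau y_{u,\pi\tau}(h_{j,\tau}\omega)\ge y_{u',\pi}(\omega)\qquad(\pi\in[q]^j,\ \omega\in\Omega_j).
\end{equation}
At depth $j$ there are $L^jq^j|\Omega_j|\le2\zeta XLq^jk$ of these. Each costs $2|A|+1$ linear inequalities, which gives the stated size.

\paragraph{Proof of (a).}
Put $\omega=h_\pi c$ in~\eqref{eq:edge} and average over $\pi$. This shows that the element $\avg_\pi y_{u,\pi}(h_\pi c)$ of $\E$ can only increase as $u$ moves from the root to a leaf. Its value at $\varphi_c$ is nonnegative at the root by~\eqref{eq:root}.

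\paragraph{Proof of (b).}
For a node $u$ of depth $j$, let $Z_u$ be the union of the sets $Z_i$ over the leaves below $u$; then $2|Z_u|\le K_j$. We fill in the tables from the root downwards. Lemma~\ref{lem:interp}, applied to $f$ and $Z_o$ with $\gamma=0$, gives the tables $y_{o,\tau}$. They satisfy~\eqref{eq:root}, because $f(c)[\varphi_c]=0$. At a node $u$ of depth $j\ge1$, and for every $\pi\in[q]^j$, we apply the lemma to $y_{u',\pi}$ and the set $h_\pi(Z_u)$ with $\gamma=9j\eps$. This gives tables $y_{u,\pi\tau}$ that satisfy~\eqref{eq:edge}. The lemma applies at every depth, and the entries at the leaves are at most $\beta$, because $9(D+1)\eps\le\beta\le1$.

Let $z\in Z_i$, so that $z\in Z_u$ for every node $u$ on the path from $o$ to $i$. Choose the letters of $\pi\in\Pi$ one after another at random, and follow the entries at the images of $z$ along this path, starting with $f(z)$ and ending with $y_{i,\pi}(h_\pi z)$. By Lemma~\ref{lem:interp}, each of the $D+1$ increments has conditional mean zero and expected norm at most $9\eps$. Summing them proves both assertions.
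\end{proof}

\section{The formulation of a power}\label{sec:formulation}

Let $P=\conv V$ have notch at most $p$, where $V\subseteq\{0,1\}^n$. Each copy of $P$ will carry a probability measure on the cube, and the shared system will limit the mass of this measure at the holes.

\subsection{A local test for membership}
It is not necessary to force the mass of a hole to be zero. A little mass is harmless if enough mass lies far away.

\begin{lemma}\label{lem:local}
Let $\mu$ be a probability measure on $\{0,1\}^n$ such that
\begin{equation}\label{eq:local}
 \mu(v)\le\zeta^{-1}\,\mu\{x:\dist(x,v)>3p\}\qquad\text{for every hole }v .
\end{equation}
Then the barycenter of $\mu$ lies in $P$.
\end{lemma}

\begin{proof}
Let $\ell$ be an affine function that is nonnegative on $V$. We show that its mean under $\mu$ is nonnegative. We may assume that the minimum of $\ell$ on $\{0,1\}^n$ equals $-1$. If it is attained at $b$, then $\ell(x)=-1+\sum_{j:\,x_j\ne b_j}c_j$ on $\{0,1\}^n$, with $c_j\ge0$. Any $p$ of the $c_j$ have sum at least one, since otherwise $\ell$ would be negative on a $p$-dimensional face through $b$. Hence the set $U=\{v\in\{0,1\}^n:\ell(v)<0\}$ consists of holes at distance less than $p$ from $b$, and $|U|\le\zeta$. For the same reason, $\ell\ge1$ on $F=\{x:\dist(x,b)\ge2p\}$. A point at distance more than $3p$ from some $v\in U$ belongs to $F$. Summing~\eqref{eq:local} over $U$ therefore gives $\mu(U)\le\mu(F)$, and the mean of $\ell$ is at least $\mu(F)-\mu(U)\ge0$.
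\end{proof}

\subsection{Measures and distances in small linear systems}
We use two standard formulations from dynamic programming \cite{mrc}. It is here that the linearity of the hash maps matters.

\begin{lemma}\label{lem:flow}
Let $g\colon\F_2^n\to G$ be a linear map to a finite $\F_2$-vector space. Each of the following subsets of $\R^n\times\R^G$ has an extended formulation with at most $(2n+1)|G|$ inequalities:
\begin{enumerate}
\item[\textup{(a)}] the set of pairs $\bigl(\sum_x\mu(x)x,\ (\mu(g^{-1}w))_{w\in G}\bigr)$, where $\mu$ is a nonnegative measure on $\{0,1\}^n$;
\item[\textup{(b)}] the set of pairs $(\xi,b)$ such that $\langle\xi,v\rangle+b(gv)\ge0$ for all $v\in\{0,1\}^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_j$ be the image of the $j$th unit vector. Form the network with nodes $(j,w)$, where $0\le j\le n$ and $w\in G$, and with an arc of label $\iota\in\{0,1\}$ from $(j-1,w)$ to $(j,w+\iota g_j)$. Keep only the part that is reachable from $(0,0)$. The paths from $(0,0)$ to the last layer correspond to the points $x\in\{0,1\}^n$, and the path of $x$ ends at $(n,gx)$. Nonnegative flows from $(0,0)$ to the last layer decompose into such paths, which gives (a). For (b), give an arc of label $\iota$ into layer $j$ the length $\iota\xi_j$. Introduce node potentials that vanish at $(0,0)$, increase along each arc by at most its length, and are at least $-b(w)$ at $(n,w)$. They exist precisely when the condition in (b) holds, as one sees by taking shortest path distances.
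\end{proof}

Next we fix a linear map $\sigma\colon\F_2^n\to\Sigma$ with $|\Sigma|\le2^{6\lambda+1}$ whose kernel contains no nonzero vector of weight at most $6p$. A random linear map has this property with positive probability, since there are fewer than $2^{6\lambda}$ such vectors. Then $\sigma$ is injective on every ball of radius $3p$. For $s\in\Sigma$, let $\wt(s)$ be the weight of the vector of weight at most $3p$ with image $s$, and let $\wt(s)=0$ if there is no such vector. The function
\[
 \rho(x,v)=\dist(x,v)-\wt(\sigma x+\sigma v)\qquad(x,v\in\{0,1\}^n)
\]
satisfies
\begin{equation}\label{eq:rho}
 \rho(x,v)=0\ \text{ if }\dist(x,v)\le3p,\qquad 1\le\rho(x,v)\le n\ \text{ otherwise.}
\end{equation}
In each of its arguments, $\rho$ is the sum of a linear function and a function of the image under $\sigma$.

\subsection{The system}
For the moment let $k=L^D\le2^n$. Lemma~\ref{lem:hash} with $K=k$ gives $k$-expanding linear maps $h'_\theta$, $\theta\in[q]$, on $\F_2^n\subseteq\F_q^n$, each of rank at most $\log(Xk)$. Put
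\[
 m=\min\bigl\{n,\ \lceil\log(X\sqrt{k2^n})\rceil\bigr\},\qquad\Omega=\F_2^m,\qquad A=\F_2^{\,n-m}.
\]
Then
\begin{equation}\label{eq:balance}
 2^m\le2X\sqrt{k2^n}\qquad\text{and}\qquad k|A|\le\sqrt{k2^n}.
\end{equation}
The kernel of $h'_\theta$ has dimension at least $n-m$. We can therefore choose a linear bijection
\[
 \F_2^n\to\Omega\times A,\qquad x\mapsto(c_\theta x,\,a_\theta x),
\]
with $\ker c_\theta\subseteq\ker h'_\theta$. The maps $c_\theta$ are again $k$-expanding. Thus each $\theta$ arranges the cube in an array with columns $\Omega$ and rows $A$. Let $\varphi_{\theta,c}\in\{0,1\}^A$ be the indicator vector of the holes in column $c$ of this array.

The \emph{shared part} of the formulation consists, for every $\theta$, of the system of Proposition~\ref{prop:tree} for the points $\varphi_{\theta,c}$. We denote its tables by $y_{i,\theta,\pi}$.

Every copy $i$ also has a \emph{private part}, which involves its point $x_i\in\R^n$. We describe it with the index $i$ suppressed on all other variables. Let $g_{\theta,\pi}v=(h_\pi c_\theta v,\sigma v)\in W\times\Sigma$. For each pair $(\theta,\pi)$ we introduce a vector $\xi_{\theta,\pi}\in\R^n$, a table $\psi_{\theta,\pi}\colon\Sigma\to\E$, and a nonnegative measure $\mu_{\theta,\pi}$ on the cube. The measure is represented as in Lemma~\ref{lem:flow}(a) for the map $(g_{\theta,\pi},a_\theta)$. So we have access to its first moment and to the masses $\mu_{\theta,\pi}(w,s,a)$ of the fibers of this map. With $\mu=\avg_{\theta,\pi}\mu_{\theta,\pi}$, we require that
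\begin{equation}\label{eq:mean}
 \mu\text{ has total mass one and barycenter }x_i .
\end{equation}
For all $\theta$, $\pi$ and $v\in\{0,1\}^n$, and with $(w,s)=g_{\theta,\pi}v$, we require the inequality in $\E$
\begin{equation}\label{eq:private}
 y_{\theta,\pi}(w)+\frac12\sum_{a\in A}\mu_{\theta,\pi}(w,s,a)\,e_a\ \le\ \psi_{\theta,\pi}(s)+\langle\xi_{\theta,\pi},v\rangle .
\end{equation}
Finally, for all $\theta$ and $v\in\{0,1\}^n$ we require the equation in $\E$
\begin{equation}\label{eq:room}
 \avg_\pi\bigl(\psi_{\theta,\pi}(\sigma v)+\langle\xi_{\theta,\pi},v\rangle\bigr)=\eta\sum_x\mu(x)\rho(x,v).
\end{equation}

Conditions \eqref{eq:mean} and~\eqref{eq:room} are linear equations in the available variables, by the form of $\rho$, and equations are not counted. To express~\eqref{eq:private} for a fixed pair $(\theta,\pi)$, we introduce real variables $b(w,s)$. For every $(w,s)\in W\times\Sigma$ we require the left side to be at most $\psi_{\theta,\pi}(s)-b(w,s)$, and we impose $\langle\xi_{\theta,\pi},v\rangle+b(g_{\theta,\pi}v)\ge0$ for all $v$ by Lemma~\ref{lem:flow}(b). Each triple $(i,\theta,\pi)$ thus costs $O(n|W||\Sigma||A|)$ inequalities. By~\eqref{eq:balance}, the size of the whole system is at most
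\begin{equation}\label{eq:size}
 q\bigl(2^m+2^{O(\Delta)}k|A|\bigr)+kq|\Pi|\cdot O(n|W||\Sigma||A|)\le2^{O(\Delta)}\sqrt{k2^n}.
\end{equation}

\begin{proposition}\label{prop:correct}
The projection of this system onto $(x_1,\dots,x_k)$ is $P^k$.
\end{proposition}

\begin{proof}
\emph{Step 1: every solution projects into $P^k$.} Fix a copy $i$, and fix measures $\mu_{\theta,\pi}$ that realize the values of the variables. Let $v$ be a hole. For each $\theta$ we evaluate~\eqref{eq:private} at $\varphi_{\theta,c}$ with $c=c_\theta v$. This point is nonnegative, and its coordinate $a_\theta v$ equals one. The second term on the left is therefore at least $\frac12\mu_{\theta,\pi}(v)$. Now we average over $\pi$. The first term has a nonnegative average by Proposition~\ref{prop:tree}(a), so \eqref{eq:room} and~\eqref{eq:rho} give
\[
 \tfrac12\avg_\pi\mu_{\theta,\pi}(v)\le\eta\sum_x\mu(x)\rho(x,v)\le\eta n\,\mu\{x:\dist(x,v)>3p\}.
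\]
Averaging over $\theta$ yields~\eqref{eq:local}, because $2\eta n=\zeta^{-1}$. By Lemma~\ref{lem:local} and~\eqref{eq:mean}, $x_i\in P$.

\medskip\emph{Step 2: the shared variables at a vertex.} By convexity it remains to lift every tuple $x_1,\dots,x_k\in V$. The maps $c_\theta$ are $k$-expanding, so we can assign to each point $x$ of the set $\{x_1,\dots,x_k\}$ exactly $q/2$ of its cells $(\theta,c_\theta x)$, with no cell assigned twice. Define $f_\theta\colon\Omega\to\E$ by
\[
 f_\theta(c)=\begin{cases}-e_{a_\theta x}&\text{if $(\theta,c)$ is assigned to $x$,}\\0&\text{if $(\theta,c)$ is not assigned.}\end{cases}
\]
Then $-1\le f_\theta\le0$, and $f_\theta(c)[\varphi_{\theta,c}]=0$ because none of the $x_i$ is a hole. Let $B_i$ be the ball of radius $3p$ around $x_i$ in $\{0,1\}^n$; it has $\zeta$ points. For each $\theta$ we take the solution given by Proposition~\ref{prop:tree}(b) for $f_\theta$ and the sets $Z_i=c_\theta(B_i)$.

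\medskip\emph{Step 3: the private variables.} Fix $i$, and write $x=x_i$ and $B=B_i$. Let $\chi_\theta=1$ if the cell $(\theta,c_\theta x)$ is assigned to $x$, and $\chi_\theta=0$ otherwise. Let $\mu_{\theta,\pi}$ have mass $2\chi_\theta$ at $x$ and no mass elsewhere. Then $\mu$ is the unit mass at $x$, and \eqref{eq:mean} holds.

Fix $\theta$ as well, and omit it from the subscripts. The left side of~\eqref{eq:private} is
\[
 F_\pi(v)=y_\pi(h_\pi cv)+\chi\cdot\mathbf 1[g_\pi v=g_\pi x]\cdot e_{ax}.
\]
For $z\in B$ let $r_\pi(z)=y_\pi(h_\pi cz)-f(cz)$, and let $R_\pi=\max_{z\in B}\|r_\pi(z)\|$. Proposition~\ref{prop:tree}(b) gives
\begin{equation}\label{eq:residual}
 \avg_\pi r_\pi(z)=0\quad(z\in B),\qquad\avg_\pi R_\pi\le\zeta\beta .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
 F_\pi(z)\le r_\pi(z)\quad(z\in B),\qquad F_\pi(v)\le\beta+R_\pi\quad(v\in\{0,1\}^n).
\end{equation}
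If $z=x$ and $\chi=1$, then $f(cx)=-e_{ax}$, so $F_\pi(x)=r_\pi(x)$. In all other cases with $z\in B$, the second term of $F_\pi(z)$ vanishes, since $\sigma$ is injective on $B$. The first inequality then follows from $f\le0$. For a general point $v$, either the second term of $F_\pi(v)$ vanishes and $F_\pi(v)\le\beta$, or $F_\pi(v)=F_\pi(x)=r_\pi(x)\le R_\pi$. This proves~\eqref{eq:claim}.

Define $r'_\pi\colon\Sigma\to\E$ by $r'_\pi(\sigma z)=r_\pi(z)$ for $z\in B$, and $r'_\pi=0$ outside $\sigma(B)$. Since $\beta+2\zeta\beta\le\eta$, by~\eqref{eq:residual} there are numbers $\kappa_\pi\ge\beta+2R_\pi$ whose average is $\eta$. Then
\[
 F_\pi(v)\le r'_\pi(\sigma v)+\kappa_\pi\rho(x,v)\qquad(v\in\{0,1\}^n).
\]
On $B$ this is the first part of~\eqref{eq:claim}. Outside $B$ it follows from the second part, because $\rho(x,v)\ge1$ and $r'_\pi\ge-R_\pi$. The right side has the form $\psi_\pi(\sigma v)+\langle\xi_\pi,v\rangle$, which defines the remaining variables and gives~\eqref{eq:private}. By~\eqref{eq:residual} its average over $\pi$ is $\eta\rho(x,v)$, which is~\eqref{eq:room}.
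\end{proof}

\subsection{The proof of Theorem~\ref{thm:upper}}

\begin{proof}[Proof of the assertion about polytopes of small notch]
Given $k\ge1$, let $k'$ be the largest power of $L$ with $k'\le\min\{k,2^n\}$. The polytope $P^k$ is a projection of a product of at most $2k/k'$ copies of $P^{k'}$. By Proposition~\ref{prop:correct} and~\eqref{eq:size},
\[
 \xc(P^k)\le2^{O(\Delta)}\,k\sqrt{\frac{2^n}{k'}}\le2^{O(\Delta)}\sqrt L\;k\sqrt{\frac{2^n}{\min\{k,2^n\}}}\le2^{O(\Delta)}\bigl(\sqrt{k2^n}+k\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the assertion about matroids]
Let $M$ be sparse paving of rank $r$, and let $\mathcal H\subseteq\{0,1\}^n$ be the set of its dependent $r$-element sets. The members of $\mathcal H$ have rank $r-1$, and every other set $S$ has rank $\min\{|S|,r\}$. On the hyperplane $\sum_jx_j=r$, the rank inequality of $v\in\mathcal H$ reads $\dist(x,v)\ge2$. Edmonds' description \cite{edmonds} of the base polytope by rank inequalities therefore becomes
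\[
 B(M)=\Bigl\{x\in[0,1]^n:\ \sum_jx_j=r,\quad\dist(x,v)\ge2\ \ (v\in\mathcal H)\Bigr\}.
\]
Let $V$ be the set of points of $\{0,1\}^n$ at distance at least two from every member of $\mathcal H$. It contains all bases, and $\conv V$ satisfies the inequalities above. Hence $B(M)$ is the intersection of $\conv V$ with the hyperplane, and $\xc(B(M)^k)\le\xc((\conv V)^k)$. The holes of $V$ form the balls of radius one around the members of $\mathcal H$. These balls are disjoint, and no edge of the cube joins two of them. Each of them induces a star, so the holes contain no four-cycle. Thus $\conv V$ has notch at most two, and the first assertion applies.
\end{proof}

\section{The matching lower bound}\label{sec:lower}

A \emph{layer} of the cube is the set of its points of a given weight. We call $V\subseteq\{0,1\}^n$ \emph{well spread} if $|V|\ge2$ and there is a set $\Lambda\supseteq V$, either the whole cube or a layer, all of whose points are within distance two of $V$.

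\begin{proposition}\label{prop:count}
Let $1\le t,k\le2^n$. There are at most $2^{O(t2^n/n^2)}$ tuples $(V_1,\dots,V_t)$ of well spread sets whose convex hulls satisfy
\[
 \xc\bigl(P_1^k\times\dots\times P_t^k\bigr)\le t\sqrt{k2^n}/n^5 .
\]
\end{proposition}

\begin{proof}
We encode such a tuple with $O(t2^n/n^2)$ bits. Let $N=\lfloor t\sqrt{k2^n}/n^5\rfloor$, so that $N\le4^n$. The extension complexity of a polytope is at least its dimension, so we may assume that $N\ge tk$. We call the $tk$ factors of the product \emph{blocks}, and for a block $i$ we write $V_i$ and $\Lambda_i$ for the corresponding sets.

For $v\in\Lambda_i\setminus V_i$, choose a nearest point $\nu_i(v)\in V_i$, at distance $d_{i,v}\in\{1,2\}$. The affine function
\[
 \ell_{i,v}(\x)=\dist(x_i,v)-d_{i,v}
\]
is nonnegative on the product and vanishes when $x_i=\nu_i(v)$. By Yannakakis' factorization theorem \cite{yannakakis}, there are nonnegative vectors $u_{i,v},y_\x\in\R^N$ with
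\begin{equation}\label{eq:factor}
 \ell_{i,v}(\x)=\langle u_{i,v},y_\x\rangle
\end{equation}
for all pairs $(i,v)$ and all vertices $\x$ of the product. If a coordinate vanishes in every $y_\x$, we set it to zero in every $u_{i,v}$. We rescale every other coordinate so that its maximum over the $y_\x$ is one. All entries of the $u_{i,v}$ are then at most $n$.

\medskip\emph{Step 1: removing the heavy coordinates.} For $g\in[N]$, let $n_{g,i}$ be the number of points $v$ with $u_{i,v}(g)>0$, and put $p_{g,i}=n_{g,i}/(n^22^n)\le1$. If $y_\x(g)>0$, then~\eqref{eq:factor} shows that $x_i\ne\nu_i(v)$ for all these $v$. The map $\nu_i$ is at most $n^2$-to-one, so this excludes at least a fraction $p_{g,i}$ of $V_i$.

Call $g$ \emph{heavy} if $\sum_ip_{g,i}>3n$. Fix a block $i$ and a point $x_i\in V_i$, and choose the vertices in all other blocks independently and uniformly. A heavy coordinate of $y_\x$ is positive with probability at most
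\[
 \prod_{i'\ne i}(1-p_{g,i'})<e^{1-3n}<1/N .
\]
Hence every point of every $V_i$ extends to a vertex $\x$ for which all heavy coordinates of $y_\x$ vanish. We call such vertices \emph{light}. We now set the heavy coordinates of all $u_{i,v}$ to zero. Equation~\eqref{eq:factor} remains true at the light vertices, and the vectors $u_{i,v}$ together have at most $3n^32^nN$ nonzero entries.

\medskip\emph{Step 2: selecting sparse rows.} Put $s=3n^6N/(tk)\ge1$. Call a pair $(i,v)$ \emph{bad} if $u_{i,v}$ has more than $s$ nonzero entries, and \emph{good} otherwise. There are at most $tk2^n/n^3$ bad pairs. Among the $k$ blocks that carry $P_j$ we select one with the fewest bad pairs, and we give it the index $j$. The $t$ selected blocks contain at most $t2^n/n^3$ bad pairs, and from now on we consider only these blocks.

\medskip\emph{Step 3: rounding.} This step follows \cite{rothvoss}. The vectors $(u_{j,v},\ell_{j,v})$ of the good pairs lie in a space of dimension $R=N+tn+1$. Among them choose a basis $\mathcal B$ of their span of maximum volume. By Cramer's rule, each of them is a combination of $\mathcal B$ with coefficients in $[-1,1]$. Let $\tilde u_{j,v}$ arise from $u_{j,v}$ by rounding all entries down to multiples of $1/(4RN)$. Consider the system
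\begin{equation}\label{eq:decoder}
 \x\in[0,1]^{tn},\qquad y\in[0,1]^N,\qquad
 \bigl|\langle\tilde u_{j,v},y\rangle-\ell_{j,v}(\x)\bigr|\le\frac1{4R}\quad((j,v)\in\mathcal B).
\end{equation}
Rounding changes each inner product by at most $1/(4R)$. Thus every light vertex gives a solution, and every point of $V_j$ occurs as $x_j$ in some solution. Conversely, a solution satisfies $|\langle u_{j,v},y\rangle-\ell_{j,v}(\x)|\le1/(2R)$ on $\mathcal B$, and the same quantity is then at most $1/2$ for every good pair. It follows that $\ell_{j,v}(\x)\ge-1/2$, and in particular $x_j\ne v$. So $V_j$ is exactly the set of points $x\in\Lambda_j$ such that $(j,x)$ is not a bad pair and $x=x_j$ in some solution of~\eqref{eq:decoder}.

\medskip\emph{Step 4: the length of the encoding.} The sets $\Lambda_j$ take $O(t\log n)$ bits, and the bad pairs take $O(n)$ bits each. The system~\eqref{eq:decoder} is given by at most $R=O(nN)$ rows. A row consists of the triple $(j,v,d_{j,v})$ and at most $s$ nonzero entries, each of which takes $O(n)$ bits together with its position. The system therefore takes $O(n^2Ns)=O(n^8N^2/(tk))$ bits. By the choice of $N$, all three contributions are $O(t2^n/n^2)$.
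\end{proof}

\section{Typical polytopes and matroids}\label{sec:typical}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that the two preceding results apply to all of $P_1,\dots,P_t$ with high probability.

A uniformly random nonempty subset of $\{0,1\}^n$ misses a given set of $b$ points with probability at most $2^{-b}$. There are at most $3^n$ faces of dimension $\lceil2\log n\rceil$, each with at least $n^2$ points, and $2^n$ balls of radius two, each with at least $n^2/2$ points. So with probability $1-2^{-\Omega(n^2)}$, all $t\le2^n$ random $0/1$-polytopes have notch at most $\lceil2\log n\rceil$ and well spread vertex sets.

For matroids we use a standard construction \cite{knuth,gs}. Partition the $\lfloor n/2\rfloor$-element subsets of $[n]$ according to the sum of their elements modulo $n$. Distinct sets in one class are at distance at least four, so every subfamily of a class is the family of non-bases of a sparse paving matroid. Taking a largest class shows that
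\begin{equation}\label{eq:many}
 \log|\mathcal C_n|=\Omega(2^n/n^{3/2}),
\end{equation}
which holds trivially for $0/1$-polytopes as well. If $n\ge3$ and $0<r<n$, the bases of a sparse paving matroid of rank $r$ are well spread in their layer, because every exchange turns a non-basis into a basis. The two matroids of rank $0$ and $n$ are drawn with negligible probability.

The upper bound now follows from Theorem~\ref{thm:upper}, with $\lambda=O(\log^2n)$, and from subadditivity.

For the lower bound, let $J\subseteq[t]$ be nonempty and let $k\in\{1,2,4,\dots,2^n\}$. By Proposition~\ref{prop:count} and~\eqref{eq:many}, the probability that the $P_j$ with $j\in J$ have well spread vertex sets and violate
\begin{equation}\label{eq:uniform}
 \xc\Bigl(\prod_{j\in J}P_j^k\Bigr)>|J|\sqrt{k2^n}/n^5
\end{equation}
is at most $2^{-\Omega(|J|2^n/n^{3/2})}$ for large $n$. There are at most $(n+1)2^{n|J|}$ pairs $(J,k)$ with a given value of $|J|$. Hence with high probability \eqref{eq:uniform} holds for all pairs.

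Let $k_1,\dots,k_t$ be arbitrary, and let $N$ be the extension complexity of $\prod_jP_j^{k_j}$. We may discard the factors with $k_j=0$. Let $k'_j$ be the largest power of two with $k_j'\le\min\{k_j,2^n\}$, and group the indices by the value of $k'_j$. Each of the at most $n+1$ groups gives a product as in~\eqref{eq:uniform} that is a projection of the whole product. Therefore $\sum_j\sqrt{k'_j2^n}\le(n+1)n^5N$. Comparing dimensions gives $\sum_jk_j\le N$. Since $\sqrt{k_j2^n}\le\sqrt{2k_j'2^n}+k_j$, we conclude that $S=O(n^6N)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Consequences}
The failure of additivity is already visible for a direct sum of two equal matroids, and the saving is a fixed fraction of the cost.

\begin{corollary}\label{cor:squares}
There are matroids $M_n$ with $\xc(B(M_n))\to\infty$ and
\[
 \xc\bigl(B(M_n\oplus M_n)\bigr)\le\bigl(\sqrt2+o(1)\bigr)\xc\bigl(B(M_n)\bigr).
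\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} there is a sparse paving matroid on $[n]$ whose base polytope $P$ satisfies $\xc(P)\ge2^{n/2-o(n)}$ and $\xc(P^{2^n})\le2^{n+o(n)}$. The product of the ratios $\xc(P^{2^{j+1}})/\xc(P^{2^j})$ over $0\le j<n$ is at most $2^{n/2+o(n)}$. So for some $j$ the ratio is at most $\sqrt2+o(1)$, and we let $M_n$ be the direct sum of $2^j$ copies of the matroid.
\end{proof}

The notch determines exactly when a subexponential amortized bound can be guaranteed.

\begin{corollary}\label{cor:notch}
Let $1\le p=p(n)\le n$. The maximum of $\xc^\infty(P)$ over the $0/1$-polytopes in $\R^n$ of notch at most $p$ is $2^{o(n)}$ if and only if $p=o(n)$.
\end{corollary}

\begin{proof}
If $p=o(n)$, then $\lambda=o(n)$, and Theorem~\ref{thm:upper} applies. Conversely, take a $0/1$-polytope in $\R^{p-1}$ of extension complexity $2^{p/2-o(p)}$ or more \cite{rothvoss}, and let $Q\subseteq\R^p$ be a $0/1$ pyramid over it. Extension complexity is additive on a product with a pyramid \cite{twz}, so $\xc^\infty(Q)=\xc(Q)\ge2^{p/2-o(p)}$. Place $Q$ in a $p$-dimensional face of $[0,1]^n$, and add all points of $\{0,1\}^n$ outside this face. The resulting polytope $P$ has notch at most $p$. Since $Q^k$ is a face of $P^k$, we have $\xc^\infty(P)\ge\xc^\infty(Q)$.
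\end{proof}

The same argument shows how sensitive amortized complexity is. Passing from a typical $0/1$-polytope to the pyramid over it adds one vertex and one inequality, but it raises $\xc^\infty$ from $2^{o(n)}$ to $2^{n/2+o(n)}$.

\subsection{Open questions}
The two bounds in Theorem~\ref{thm:main} differ by a factor $2^{O((n\log n)^{2/3})}$. Can it be replaced by a polynomial? In particular, is $\xc^\infty$ polynomial in $n$ for all sparse paving matroids? The loss in our construction comes from the expanders, and from the fact that the number of tables is multiplied by $q$ at every level of the tree. More generally, how large can $\xc(P)$ be in terms of $\xc^\infty(P)$? Counting the faces of $P^k$ gives $\xc(P)\le2^{\xc^\infty(P)}$, while Theorem~\ref{thm:main} shows that no polynomial bound exists.

The conjecture of \cite{mnww} would extend the case $t=1$ of Theorem~\ref{thm:main} to almost all matroids. We have not proved this extension. Finally, the matroids in Corollary~\ref{cor:squares} come from a counting argument. It would be interesting to find an explicit one, and to decide whether the constant $\sqrt2$ can be lowered to $1$ for matroids.

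\begin{thebibliography}{99}

\bibitem{bfhw}
Y. Benchetrit, S. Fiorini, T. Huynh and S. Weltge, Characterizing polytopes in the $0/1$-cube with bounded Chv\'atal--Gomory rank, \emph{Math. Oper. Res.} 43 (2018), 718--725.

\bibitem{bgiks}
R. Berinde, A. C. Gilbert, P. Indyk, H. Karloff and M. J. Strauss, Combining geometry and combinatorics: a unified approach to sparse signal recovery, in \emph{Proc. 46th Allerton Conference} (2008), 798--805.

\bibitem{bmrv}
H. Buhrman, P. B. Miltersen, J. Radhakrishnan and S. Venkatesh, Are bitvectors optimal?, \emph{SIAM J. Comput.} 31 (2002), 1723--1744.

\bibitem{cheraghchi}
M. Cheraghchi, \emph{Applications of Derandomization Theory in Coding}, doctoral thesis, EPFL, 2010.

\bibitem{edmonds}
J. Edmonds, Submodular functions, matroids, and certain polyhedra, in \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.

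\bibitem{fhw}
S. Fiorini, T. Huynh and S. Weltge, Strengthening convex relaxations of $0/1$-sets using Boolean formulas, \emph{Math. Program.} 190 (2021), 467--482.

\bibitem{gs}
R. L. Graham and N. J. A. Sloane, Lower bounds for constant weight codes, \emph{IEEE Trans. Inform. Theory} 26 (1980), 37--43.

\bibitem{gps}
F. Grande, A. Padrol and R. Sanyal, Extension complexity and realization spaces of hypersimplices, \emph{Discrete Comput. Geom.} 59 (2018), 621--642.

\bibitem{guv}
V. Guruswami, C. Umans and S. Vadhan, Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes, \emph{J. ACM} 56 (2009), Article 20.

\bibitem{ht}
P. Hrube\v s and N. Talebanfard, On the extension complexity of polytopes separating subsets of the Boolean cube, arXiv:2105.11996.

\bibitem{ikos}
Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai, Batch codes and their applications, in \emph{Proc. 36th STOC} (2004), 262--271.

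\bibitem{knuth}
D. E. Knuth, The asymptotic number of geometries, \emph{J. Combin. Theory Ser. A} 16 (1974), 398--400.

\bibitem{kretschmer}
W. Kretschmer, Quantum mass production theorems, arXiv:2212.14399.

\bibitem{liu}
M. Liu, Unbounded savings in the extension complexity of Cartesian products, arXiv:2611.33631.

\bibitem{mrc}
R. K. Martin, R. L. Rardin and B. A. Campbell, Polyhedral characterization of discrete dynamic programming, \emph{Oper. Res.} 38 (1990), 127--138.

\bibitem{mnww}
D. Mayhew, M. Newman, D. Welsh and G. Whittle, On the asymptotic proportion of connected matroids, \emph{European J. Combin.} 32 (2011), 882--890.

\bibitem{potechin}
A. Potechin, A note on amortized branching program complexity, arXiv:1611.06632.

\bibitem{rothvoss}
T. Rothvo\ss, Some $0/1$ polytopes need exponential size extended formulations, \emph{Math. Program.} 142 (2013), 255--268.

\bibitem{shitov}
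Y. Shitov, Illusions of stolen science. II. Mathematicians, ResearchGate preprint 417554755, November 2026, Section~6.1 and the accompanying manuscript~6.1; cited after \cite{liu}.

\bibitem{spielman}
D. A. Spielman, Linear-time encodable and decodable error-correcting codes, \emph{IEEE Trans. Inform. Theory} 42 (1996), 1723--1731.

\bibitem{twz}
H. R. Tiwary, S. Weltge and R. Zenklusen, Extension complexities of Cartesian products involving a pyramid, \emph{Inform. Process. Lett.} 128 (2017), 11--13.

\bibitem{uhlig}
D. Uhlig, On the synthesis of self-correcting schemes from functional elements with a small number of reliable elements, \emph{Math. Notes} 15 (1974), 558--562.

\bibitem{yannakakis}
M. Yannakakis, Expressing combinatorial optimization problems by linear programs, \emph{J. Comput. System Sci.} 43 (1991), 441--466.

\end{thebibliography}

\end{document}
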